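\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\mathsf w}
\newcommand{\U}{\mathsf U}
\newcommand{\M}{\operatorname{M}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\nis}{\mathrm{ni}}
\newcommand{\tp}{{\intercal}}

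\begin{document}

\title[Determinant values: a short proof]{A short proof of the Kim--Oh theorem\\ on determinant values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge2$, and let $\Lambda<\M_n(\R)$ be a Diophantine lattice, for example a lattice of matrices with algebraic entries. Kim and Oh proved that, unless $\det(\Lambda)$ lies in a multiple of $\Z$,
$$
\#\{v\in\Lambda:\|v\|<T,\ a<\det v<b,\ \det v\ne0\}
\sim\frac{C_{\|\cdot\|}}{\covol(\Lambda)}(b-a)T^{n(n-1)}.
$$
We give a short proof. The local contraction estimates come from H\"older's inequality and compactness, and the moment bound for the modified height comes from an induction on dimension. The proof works for every norm. It also yields the asymptotic formula for the singular lattice points without the isotropic noncoincidence hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

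The quantitative Oppenheim problem asks for the number of lattice points in a large ball at which an indefinite quadratic form takes a value in a given interval. It was solved in \cite{DM,EMM98} and, under Diophantine hypotheses in signatures $(2,2)$ and $(2,1)$, in \cite{EMM05,Kim}. Kim and Oh \cite{KO} recently solved the corresponding problem for the determinant, a form of degree $n$ in $n^2$ variables. Our purpose is to give a short proof of their theorem.

Throughout, $n\ge2$, $N=n^2$ and $d=n(n-1)$. Fix any norm on $\M_n(\R)$ and real numbers $a<b$, and put
$$
\Omega_T:=\{v\in\M_n(\R):\|v\|<T,\ a<\det v<b\}.
$$
A lattice $\Lambda<\M_n(\R)$ is \emph{determinant-rational} if $\det(\Lambda)\subset\lambda\Z$ for some $\lambda\in\R^\times$. The \emph{Diophantine} condition of \cite{KO} is recalled in Definition~\ref{def:dio}. It holds whenever the elements of $\Lambda$ have algebraic entries (Lemma~\ref{lem:alg}).

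\subsection{The nonsingular counting theorem}
For norms invariant under $\operatorname{SO}(n)\times\operatorname{SO}(n)$, the following is the main theorem of Kim and Oh \cite[Theorems~1.1 and~3.7]{KO}.

\begin{theorem}\label{thm:main}
There is $C_{\|\cdot\|}>0$, depending only on the norm, such that $\vol(\Omega_T)\sim C_{\|\cdot\|}(b-a)T^d$. If $\Lambda<\M_n(\R)$ is Diophantine and not determinant-rational, then
$$
\#\{v\in\Lambda\cap\Omega_T:\det v\ne0\}\sim\frac{C_{\|\cdot\|}}{\covol(\Lambda)}(b-a)T^d\qquad(T\to\infty).
$$
\end{theorem}

\subsection{The singular contribution}
Let $\U$ be a proper nonzero subspace of $\R^n$. The matrices whose columns lie in $\U$ form a \emph{column-isotropic} subspace, and those whose rows lie in $\U$ form a \emph{row-isotropic} subspace. Subspaces of either kind are called \emph{isotropic}. A subspace is \emph{$\Lambda$-rational} if it is spanned by elements of $\Lambda$. Let $\mathcal I$ be the set of $\Lambda$-rational isotropic subspaces of dimension $d$.

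\begin{theorem}\label{thm:sing}
For $\Lambda$ as in Theorem~\ref{thm:main},
$$
\lim_{T\to\infty}\frac{\#\{v\in\Lambda:\|v\|<T,\ \det v=0\}}{T^d}
=\sum_{V\in\mathcal I}\frac{\vol_V\{v\in V:\|v\|<1\}}{\covol_V(\Lambda\cap V)}<\infty.
$$
The limit is positive exactly when the determinant vanishes on some subgroup of $\Lambda$ of rank $d$.
\end{theorem}

In \cite[Theorem~1.2]{KO} the existence of this limit is proved under an additional isotropic noncoincidence condition, which is automatic for $n\le3$.

\subsection{Main ideas}
The group $H=\SL_n(\R)\times\SL_n(\R)$ preserves the determinant. As in \cite{EMM98,KO}, the count is an average of a Siegel transform over an expanding piece of the orbit $H\Lambda$, and the difficulty is that this transform is unbounded. One needs a moment of order greater than $1$ for a height $\widehat\alpha$ that ignores the subspaces of rational isotropic subspaces (Theorem~\ref{thm:moment}).

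In \cite{KO} this bound takes Sections~4--8 and an appendix. It uses stability of complex singularity exponents \cite{DK}, relative monomialization \cite{Cut}, the Mother Inequality \cite{BQ}, a Margulis inequality with logarithmic loss for an auxiliary height, and an iteration with varying steps. We replace these by three elementary arguments.

\begin{enumerate}
\item \emph{One subspace at a time.} Filtering a subspace of $\M_n(\R)$ by columns bounds its covolume from below by a product of $n$ covolumes in $\R^n$. H\"older's inequality then gives the required negative moments, with constants that depend on the subspace.

\item \emph{Uniformity from compactness.} The expanding averages are modeled by a random walk. It is therefore enough that each starting point contracts after some number of steps in one of the two factors of $H$. Both the number and the factor may depend on the point.

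\item \emph{Induction on dimension.} Follow the $r$-dimensional subspace that realizes the height back to the time when it last took over. At that time it had a competitor, so the height was bounded in terms of their intersection and their sum. By downward induction on $r$, this bound has a moment of order greater than $1$. That leaves room, in H\"older's inequality, for a small negative power of the distance to the isotropic subspaces.
\end{enumerate}

The passage to counting is also shorter. We work in block triangular coordinates, in which the expanding group acts by translations.

\subsection{Relation to earlier work}
The overall strategy and the use of intersections and sums are due to Eskin, Margulis and Mozes \cite{EMM98,EMM05}. The modified height, the weight $\phi$ of Section~\ref{s:local}, and the idea of an avoidance estimate come from \cite{Kim,KO}; see \cite{KO2} for the case $n=2$ of that method. Bounding sums by the modified height and intersections by the ordinary one is also done in \cite[Section~6]{KO}. Our Section~\ref{s:avoid} is a condensed form of \cite[Section~7]{KO}. Lemmas~\ref{lem:alg} and~\ref{lem:equi}, the boxes with one long side in Section~\ref{s:count}, and the commensurability classes in Section~\ref{s:sing} are taken from \cite{KO} as well. All of these are proved here.

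Drift conditions with a state-dependent number of steps go back to Malyshev and Menshikov (see \cite{MT}), and (3) is a last-exit decomposition of the kind familiar for Markov chains. The filtration in (1) is Gaussian elimination, which Meshulam \cite{Mes} applied to spaces of matrices of bounded rank.

We quote the theorems of Ratner and Shah, Borel density, Siegel's formula, the nondivergence theorem of Kleinbock and Margulis, the Remez inequality, the skew Cauchy formula, and the intersection--sum inequality. Each is stated where it is used, and \cite{KO} relies on the same tools.

\subsection*{Organization of the paper}
Section~\ref{s:height} states the moment bound. It is proved in Section~\ref{s:moment} from the local estimates of Section~\ref{s:local} and the avoidance estimate of Section~\ref{s:avoid}. Sections~\ref{s:count} and~\ref{s:sing} deduce Theorems~\ref{thm:main} and~\ref{thm:sing}.

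\section{Height functions and the main technical result}\label{s:height}

This section fixes notation and states the moment bound. Apart from the norm in the counting problem, all norms are Euclidean unless marked otherwise. Implied constants may depend on $n$, on $\Lambda$ and on fixed exponents, but never on the time parameters $m,t,T$.

\subsection{Isotropic subspaces}
Write $H=H_1\times H_2$ with $H_i=\SL_n(\R)$. It acts on $\M_n(\R)=\R^n\otimes\R^n$ by $(g,g')v=gvg'^{\tp}$, and hence on $E_r:=\wedge^r\M_n(\R)$. We use the inner products induced by $\operatorname{tr}(vv'^{\tp})$. Since $H$ is closed under transposition, orthogonal projections onto $H$-invariant subspaces commute with $H$.

For $0<r<N$, let $F_{r,i}\subset E_r$ be the space of $H_i$-fixed vectors. The skew Cauchy formula \cite[Section~6.1]{FH} reads
$$
E_r\simeq\bigoplus_{|\lambda|=r}\mathsf S_\lambda(\R^n)\otimes\mathsf S_{\lambda^\tp}(\R^n),
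$$
and $\mathsf S_\lambda(\R^n)$ is the trivial $\SL_n(\R)$-module only for $\lambda=(k^n)$. So $F_{r,i}$ is zero if $n\nmid r$, and is an irreducible $H$-module if $n\mid r$.

For $0\ne w\in E_r$, let $w^{(i)}$ be the component of $w$ orthogonal to $F_{r,i}$, and set
$$
\rho(w):=\|w^{(1)}\|\,\|w^{(2)}\|\,\|w\|^{-2}\in[0,1].
$$
A nonzero decomposable vector is fixed by $H_i$ exactly when the subspace it represents is $H_i$-invariant. The proper nonzero $H_2$-invariant subspaces are the column-isotropic ones, and the $H_1$-invariant ones are the row-isotropic ones. No subspace is of both kinds. In particular, a decomposable $w$ has $\rho(w)=0$ exactly when it represents an isotropic subspace.

\subsection{Diophantine lattices}
If $V$ is rational for a given lattice, let $\w_V$ be the wedge of a basis of the lattice points of $V$, with $\|\w_{\{0\}}\|=1$. The intersection--sum inequality \cite[Lemma~5.6]{EMM98} says that
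\begin{equation}\label{eq:submod}
\|\w_{V\cap V'}\|\,\|\w_{V+V'}\|\le\|\w_V\|\,\|\w_{V'}\|.
\end{equation}

\begin{definition}[{\cite[Definition~3.5]{KO}}]\label{def:dio}
A lattice $\Lambda$ is \emph{Diophantine} if there are $\eta>0$ and $M>1$ with the following property. Let $F=F_{r,i}\ne0$, let $l\in\{1,\dim F\}$, and let $V_1,\dots,V_l$ be $\Lambda$-rational subspaces of dimension $r$. Then $\mathbf w=\w_{V_1}\wedge\dots\wedge\w_{V_l}\in\wedge^lE_r$ satisfies
$$
\mathbf w\in\wedge^lF\qquad\text{or}\qquad\dist(\mathbf w,\wedge^lF)>\eta\|\mathbf w\|^{-M}.
$$
\end{definition}

This property is preserved by $H$ and by homotheties.

\begin{lemma}\label{lem:alg}
A lattice of matrices with algebraic entries is Diophantine.
\end{lemma}

\begin{proof}
The space $F$ is cut out by rational equations, namely those given by the Lie algebra of $H_i$. Consider the component of $\mathbf w$ orthogonal to $\wedge^lF$. Its standard coordinates are fixed linear forms, with algebraic coefficients, in the integer coordinates of $\mathbf w\in\wedge^l(\wedge^r\Lambda)$. After clearing a fixed denominator, a nonzero value of such a form is an algebraic integer in a fixed number field, and all its conjugates are $O(\|\mathbf w\|)$. Their product has absolute value at least $1$, which gives the lower bound.
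\end{proof}

\subsection{The modified height}
Let $X$ be the space of unimodular lattices in $\M_n(\R)$. For $\Delta\in X$ and $0\le r\le N$, put
$$
\alpha_r(\Delta):=\max\Bigl\{1,\ \sup_V\|\w_V\|^{-1}\Bigr\},
$$
where $V$ runs over the $\Delta$-rational subspaces of dimension $r$. Call such a subspace \emph{admissible} if it lies in no $\Delta$-rational isotropic subspace, and define $\widehat\alpha_r(\Delta)$ by the same formula with admissible $V$ only. Set $\alpha=\max_r\alpha_r$ and $\widehat\alpha=\max_r\widehat\alpha_r$. Any $h\in H$ maps the admissible subspaces of $\Delta$ onto those of $h\Delta$. Hence elements of a compact subset of $H$ change these heights by bounded factors.

For $t\in\R$ and $\xi_1\in\R^{n-1}$, let
$$
b_t=2^{-t/n}\diag(1,\dots,1,2^t),\qquad
u_{\xi_1}=\begin{pmatrix}I_{n-1}&0\\ \xi_1^\tp&1\end{pmatrix}.
$$
For $\xi=(\xi_1,\xi_2)\in\R^{2n-2}$, put $u_\xi=(u_{\xi_1},u_{\xi_2})$, and put $a_t=(b_t,b_t)$. Then $a_tu_\xi a_{-t}=u_{2^t\xi}$.

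\begin{theorem}\label{thm:moment}
Let $\Lambda\in X$, and let $B\subset\R^{2n-2}$ be a ball.
\begin{enumerate}
\item For every $0<s<1$, we have $\sup_{t\ge0}\int_B\alpha(a_tu_\xi\Lambda)^s\,d\xi<\infty$.
\item If $\Lambda$ is Diophantine, then $\sup_{t\ge0}\int_B\widehat\alpha(a_tu_\xi\Lambda)^q\,d\xi<\infty$ for some $q>1$.
\end{enumerate}
\end{theorem}

\subsection{A random walk}
Let $\omega_1,\omega_2,\dots$ be independent and uniform in $\{0,\frac12\}^{2n-2}$. Put $g_j=a_1u_{\omega_j}$ and $h_m=g_m\cdots g_1$, with $h_0=e$. The point $\xi=\sum_j2^{1-j}\omega_j$ is uniform in $Q:=[0,1]^{2n-2}$, and
\begin{equation}\label{eq:walk}
a_mu_\xi=u_{\xi'}h_m,\qquad\text{where }\xi'=\sum_{j>m}2^{m+1-j}\omega_j\in Q.
\end{equation}
So norms and heights along $h_m$ and along $a_mu_\xi$ agree up to bounded factors.

For $L\in\{H_1,H_2,H\}$, let $h^L$ be the projection of $h\in H$ to $L$. Define operators on functions on an $H$-space by $P_if(z)=\E f(g_1^{H_i}z)$. They commute, and
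$$
P_i^mf(z)=\E f(h_m^{H_i}z),\qquad P_1^mP_2^mf(z)=\E f(h_mz).
$$
Fix $C_0>1$ that bounds the operator norms of all possible $(g_1^L)^{\pm1}$ on all $E_r$.

\section{Local estimates for the $H$-action}\label{s:local}

Fix $0<r<N$. The aim of this section is the following contraction estimate.

\begin{proposition}[Contraction]\label{prop:local}
The following bounds hold uniformly in $m\ge0$ and in nonzero decomposable $w\in E_r$.
\begin{enumerate}
\item For each $0<s<1$ there is $c>0$ such that $\E\|h_mw\|^{-s}\ll e^{-cm}\|w\|^{-s}$.
\item For each $\theta>0$ there is $c>0$ such that, for all $s>1$ close enough to $1$,
$$
\E\|h_mw\|^{-s}\ll e^{-cm}\rho(w)^{-\theta}\|w\|^{-s}\qquad\text{whenever }\rho(w)>0.
$$
\end{enumerate}
\end{proposition}

\subsection{Small exponents}
The Remez inequality \cite{BG} gives, for a nonzero polynomial map $f$ and a ball or cube $B$,
\begin{equation}\label{eq:remez}
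\Leb\bigl\{\xi\in B:\|f(\xi)\|<\e\sup\nolimits_B\|f\|\bigr\}\le C\e^\tau\Leb(B)\qquad(\e>0).
\end{equation}
Here $C,\tau>0$ depend only on the degree and the number of variables. The next lemma is standard; compare \cite[Section~5]{Shah}.

\begin{lemma}\label{lem:expand}
Let $E$ be an exterior power of $E_r$, and let $L\in\{H_1,H_2,H\}$. For $0\ne z\in E$, let $z^\circ$ be the component of $z$ orthogonal to the $L$-fixed vectors. Then
$$
\sup_{\xi\in Q}\|(a_mu_\xi)^Lz\|\gg\|z\|+2^{m/n}\|z^\circ\|.
$$
Moreover, there is $\kappa_0=\kappa_0(n)\in(0,1)$ such that, for $0<\kappa\le\kappa_0$,
$$
\E\|h_m^Lz\|^{-\kappa}\ll\bigl(\|z\|+2^{m/n}\|z^\circ\|\bigr)^{-\kappa}.
$$
\end{lemma}

\begin{proof}
The second bound follows from the first, \eqref{eq:remez} and \eqref{eq:walk}. For the first we may assume $z=z^\circ$. Let $Y$ run over the elementary matrices with a $1$ in position $(n,j)$, $j<n$, in the simple factors of $\operatorname{Lie}(L)$. The $Y$ and $Y^\tp$ generate $\operatorname{Lie}(L)$, and $D=\sum_Y[Y,Y^\tp]$ satisfies $a_t^L=2^{tD/n}$. On $E$, the operator $D$ is symmetric with integer eigenvalues. Let $p$ be the projection onto the sum of its positive eigenspaces. Then $\|a_m^Ly\|\ge2^{m/n}\|py\|$ for all $y$. So it suffices to show that the seminorm $\sup_{\xi\in Q}\|p(u_\xi^Lz)\|$ is a norm on the orthogonal complement of the fixed vectors.

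Suppose it vanishes at $z\ne0$. Then $p$ vanishes on the span of all $u_\xi^Lz$. By unipotence, this span contains some $y\ne0$ killed by every $Y$. Since $py=0$, we get
$$
0\ge\langle Dy,y\rangle=\sum_Y\|Y^\tp y\|^2.
$$
Thus $y$ is $L$-fixed. But $y$ is orthogonal to the fixed vectors, a contradiction.
\end{proof}

\subsection{A fixed subspace}
Put $q_0=1+\frac1{2n^2}$. No uniformity in $w$ is claimed in the next lemma.

\begin{lemma}\label{lem:fixed}
Let $w\in E_r$ represent a subspace $V$. Then
$$
\sup_m\E\|h_m^{H_1}w\|^{-s}<\infty
$$
for all $0<s<1$. If $V$ is not column-isotropic, this also holds for $s=q_0$. The same is true for $H_2$, with rows in place of columns.
\end{lemma}

\begin{proof}
Choose an ordering of the columns. Let $V_j$ consist of the matrices in $V$ that vanish after the $j$th column. Let $\U_j\subset\R^n$ be the space of their $j$th columns, and let $r_j=\dim\U_j$. Thus $V_j/V_{j-1}\simeq\U_j$ and $\sum r_j=r$. Let $w_j\in\wedge^{r_j}\R^n$ be a unit vector representing $\U_j$.

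Lift orthonormal bases of the $\U_j$ to a basis of $V$. For $g\in H_1$, taking the $j$th column is an orthogonal projection that kills $gV_{j-1}$. Gram--Schmidt orthogonalization along the flag $(gV_j)$ therefore gives
\begin{equation}\label{eq:filtration}
\|gw\|\gg_w\prod_{j=1}^n\|gw_j\|\qquad(g\in H_1).
\end{equation}

Let $\xi_1\in[0,1]^{n-1}$ and $x=(\xi_1,1)$, and write $x_\U$ for the orthogonal projection of $x$ to $\U$. The last coordinate of $u_{\xi_1}y$ is $\langle x,y\rangle$. Suppose $r_j\ge1$, and take an orthonormal basis of $\U_j$ in which all vectors but the first are orthogonal to $x$. This shows that the part of $u_{\xi_1}w_j$ involving $e_n$ has norm $\asymp\|x_{\U_j}\|$. Hence
$$
\|b_mu_{\xi_1}w_j\|\gg2^{-mr_j/n}\max\{1,2^m\|x_{\U_j}\|\}\ge\|x_{\U_j}\|^{r_j/n}.
$$
Put $f_j(x)=\|x_{\U_j}\|^{-r_j}$, with $f_j=1$ if $r_j=0$, and let $f=\prod_jf_j$. By \eqref{eq:filtration},
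$$
\|b_mu_{\xi_1}w\|^{-s}\ll_wf(x)^{s/n}\qquad\text{for all }m.
$$
As $f$ is homogeneous, it suffices to show that $f^{s/n}$ is locally integrable on $\R^n$. Each $f_j$ lies in $L^p_{\rm loc}$ when $1/p>1$. By H\"older's inequality, $f\in L^p_{\rm loc}$ when $1/p>n$. This settles the case $s<1$.

Suppose next that $\U_i\not\subset\U_j$ for some $i,j$. Choose a basis $(c_l)$ of $\R^n$ containing bases $(c_l)_{l\in I}$ of $\U_i$ and $(c_l)_{l\in J}$ of $\U_j$, and pick $l_0\in I\smallsetminus J$. In the coordinates $y_l=\langle x,c_l\rangle$,
$$
f_if_j\ll|y_{l_0}|^{-1/2}\prod_{l\in I}|y_l|^{-1+1/(2r_i)}\prod_{l\in J}|y_l|^{-1}.
$$
Each $|y_l|^{-1}$ occurs with total exponent at most $2-\frac1{2n}$. So $f_if_j\in L^p_{\rm loc}$ when $1/p>2-\frac1{2n}$, and $f\in L^p_{\rm loc}$ when $1/p>n-\frac1{2n}$. This range includes $p=q_0/n$.

The remaining case is that $\U_1=\dots=\U_n$ for every ordering. Putting any given column first, we see that the matrices in $V$ supported on that column form a space of dimension $r/n$. Then $V$ is the direct sum of these $n$ spaces. They are therefore the $\U_j$, which coincide, so $V$ is column-isotropic. The statement for $H_2$ follows by transposition.
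\end{proof}

\subsection{Uniformity}
Let $\varphi(w)=\|w\|^{-1}$, regarded as a function on the nonzero decomposable vectors of $E_r$.

\begin{lemma}\label{lem:subexp}
For every $\e>0$, we have $P_1^{m_1}P_2^{m_2}\varphi\ll_\e e^{\e(m_1+m_2)}\varphi$.
\end{lemma}

\begin{proof}
It suffices to treat one operator $P_i$. For a unit vector $w$ and $s<1$, Lemma~\ref{lem:fixed} gives
$$
P_i^m\varphi(w)\le C_0^{(1-s)m}\,\E\|h_m^{H_i}w\|^{-s}\ll_{w,s}C_0^{(1-s)m}.
$$
Taking $s$ close to $1$, we find $j=j(w)\ge1$ with $P_i^j\varphi(w)<e^{\e j}\varphi(w)$. This is an open condition on $w$. Since the Grassmannian is compact, we can arrange that $j(w)\le J$ for all $w$.

Let $S_m=e^{-\e m}\sup_wP_i^m\varphi(w)/\varphi(w)$. For $m\ge J$ and $j=j(w)$,
$$
P_i^m\varphi(w)=P_i^j(P_i^{m-j}\varphi)(w)\le e^{\e(m-j)}S_{m-j}P_i^j\varphi(w)\le e^{\e m}S_{m-j}\varphi(w).
$$
By induction, $S_m\le\max_{k<J}S_k$ for all $m$.
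\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
(1) No nonzero decomposable vector of $E_r$ is $H$-fixed. By compactness, $\|w^\circ\|\gg\|w\|$ in Lemma~\ref{lem:expand} with $L=H$. Thus the moment of order $\kappa=\min\{s,\kappa_0\}$ decays exponentially. Interpolate between this and Lemma~\ref{lem:subexp} by H\"older's inequality, with $\e$ small.

(2) Let $q_0'$ be the exponent conjugate to $q_0$. Since $\rho\le1$, we may assume $2\theta q_0'\le\kappa_0$. Consider triples $z=(w,z_1,z_2)$ of nonzero vectors of $E_r$, with $w$ decomposable and $z_i\perp F_{r,i}$. The group $H$ acts on these triples diagonally. Put
$$
\Phi(z)=\|w\|^{-1+2\theta}\|z_1\|^{-\theta}\|z_2\|^{-\theta}.
$$
Fix $z$. No subspace is both column- and row-isotropic, so Lemma~\ref{lem:fixed} applies to $w$ with $s=q_0$ for at least one factor $H_i$. Apply H\"older's inequality to $P_i^m\Phi(z)$ with exponents $q_0,2q_0',2q_0'$. The factor coming from $w$ stays bounded as $m\to\infty$. By Lemma~\ref{lem:expand} with $L=H_i$, the factor coming from $z_i$ tends to $0$, and the remaining factor stays bounded. Hence
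\begin{equation}\label{eq:drift}
P_i^j\Phi(z)<\tfrac12\Phi(z)\qquad\text{for some }i\in\{1,2\}\text{ and }j\ge1.
\end{equation}
This condition is open, and it is unchanged when the three vectors are rescaled separately. By compactness, we can always take $j\le J$ for a fixed $J$.

From now on let $\rho(w)>0$, and put
$$
\phi(w):=\Phi(w,w^{(1)},w^{(2)})=\rho(w)^{-\theta}\varphi(w),\qquad
S(m_1,m_2):=\sup_w\frac{P_1^{m_1}P_2^{m_2}\varphi(w)}{\phi(w)}.
$$
The maps $w\mapsto w^{(i)}$ commute with $H$, so \eqref{eq:drift} holds for $\phi$. Let $m_1,m_2\ge J$. If \eqref{eq:drift} holds at $w$ with $i=1$, then
$$
P_1^{m_1}P_2^{m_2}\varphi(w)\le S(m_1-j,m_2)P_1^j\phi(w)\le\tfrac12S(m_1-j,m_2)\phi(w).
$$
The case $i=2$ is the same, because $P_1$ and $P_2$ commute. Thus $S(m_1,m_2)\le\frac12S(m_1',m_2')$ for some $m_i'\in[m_i-J,m_i]$.

Start at $(m,m)$ and apply this $\lfloor m/J\rfloor$ times. Then use Lemma~\ref{lem:subexp} and $\varphi\le\phi$ to get $S(m,m)\ll_\e2^{-m/J}e^{2\e m}$. As $J$ does not depend on $\e$, we have $S(m,m)\ll e^{-2cm}$ for some $c>0$. Finally,
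$$
\|h_mw\|^{-s}\le C_0^{(s-1)m}\|w\|^{1-s}\varphi(h_mw),
$$
which proves (2) whenever $C_0^{s-1}\le e^c$.
\end{proof}

\section{Avoidance of nearly isotropic subspaces}\label{s:avoid}

The loss $\rho(w)^{-\theta}$ in Proposition~\ref{prop:local} is controlled by the Diophantine condition, which enters the argument only through this section. For $\Lambda\in X$, let $\delta_m$ be the minimum of $\rho(h_m\w_V)$ over the proper nonzero non-isotropic $\Lambda$-rational subspaces $V$ with $\|h_m\w_V\|\le1$. Put $\delta_m=1$ if there are none.

\begin{proposition}[Avoidance]\label{prop:avoid}
If $\Lambda$ is Diophantine, then $\sup_m\E\,\delta_m^{-\kappa}<\infty$ for some $\kappa>0$.
\end{proposition}

We need quantitative nondivergence for a prescribed set of lattice vectors.

\begin{lemma}\label{lem:KM}
Let $\Upsilon$ be a set of nonzero vectors of a lattice in $\R^D$. Let $g:\R^k\to\GL_D(\R)$ be a polynomial map and $B\subset\R^k$ a ball. Suppose that
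$$
\sup_{\xi\in B}\|g(\xi)(w_1\wedge\dots\wedge w_l)\|\ge1
$$
for all linearly independent $w_1,\dots,w_l\in\Upsilon$. Then, for $\e>0$,
$$
\Leb\{\xi\in B:\|g(\xi)w\|<\e\text{ for some }w\in\Upsilon\}\le C\e^\tau\Leb(B),
$$
where $C,\tau>0$ depend only on $k$, $D$ and the degree of $g$.
\end{lemma}

\begin{proof}
We may assume $\e<1$. Order the nonzero subspaces $W$ spanned by elements of $\Upsilon$ by inclusion. Let $\mathbf w_W$ be a shortest wedge of a basis of $W$ taken from $\Upsilon$, and put $f_W(\xi)=\|g(\xi)\mathbf w_W\|$. Chains have at most $D$ members. The $f_W$ satisfy \eqref{eq:remez} on all balls with common constants, and $\sup_Bf_W\ge1$. At each point, only finitely many $f_W$ are less than $1$.

Under these hypotheses, \cite[Theorem~4.1]{KM} states the following. For all $\xi\in B$ outside a set of measure at most $C\e^\tau\Leb(B)$, there is a chain $\Sigma$ such that $\e\le f_W(\xi)\le1$ for $W\in\Sigma$, and $f_W(\xi)\ge1$ for every $W\notin\Sigma$ comparable with all members of $\Sigma$.

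Fix such a $\xi$, and let $w\in\Upsilon$. Let $W$ be the largest member of $\Sigma$ not containing $w$. If there is none, take $W=0$ and $f_W=1$. Then $W'=W+\R w$ is comparable with all members of $\Sigma$, so
$$
\e\le f_{W'}(\xi)\le f_W(\xi)\|g(\xi)w\|\le\|g(\xi)w\|.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:avoid}]
Fix $r,i$ with $F=F_{r,i}\ne0$, and let $\Upsilon$ be the set of vectors $\w_V\in E_r\smallsetminus F$ with $V$ rational. Let $\mathcal A_m(\e)$ be the event that some $w\in\Upsilon$ satisfies
$$
\|h_mw\|\le1\qquad\text{and}\qquad\|h_mw^{(i)}\|<\e.
$$
For $\e\le1$, the inequality $\delta_m<\e^2$ implies this event for some $r,i$. So it suffices to prove $\mathbb P(\mathcal A_m(\e))\ll\e^c$ for some $c>0$, uniformly in $m$.

\smallskip
\noindent\textbf{Case 1:} $\e\ge2^{-m/n}$. We may assume that $\e$ is small in terms of $\Lambda$. Let $\gamma=(2(M+1)\dim E_r)^{-1}$. Let $\psi$ act on $E_r$ by $\e^\gamma$ on $F$ and by $\e^{\gamma-1}$ on $F^\perp$. It is symmetric and commutes with $H$. By \eqref{eq:walk}, on $\mathcal A_m(\e)$ some $w\in\Upsilon$ has $\|a_mu_\xi\psi w\|\ll\e^\gamma$. It remains to check the hypothesis of Lemma~\ref{lem:KM} for $g(\xi)=a_mu_\xi\psi$ and a fixed ball $B\supset Q$.

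Suppose it fails for $\mathbf w=w_1\wedge\dots\wedge w_l\ne0$. Lemma~\ref{lem:expand} with $L=H$ gives $\|\psi\mathbf w\|\ll1$ and $\|\psi\mathbf w^\circ\|\ll2^{-m/n}\le\e$. The map $\psi$ acts on $\wedge^lF$ by $\e^{l\gamma}$, and its eigenvalues on the orthogonal complement are at least $\e^{l\gamma-1}$. Therefore
\begin{equation}\label{eq:three}
\|\mathbf w\|\ll\e^{-l\gamma},\qquad\dist(\mathbf w,\wedge^lF)+\|\mathbf w^\circ\|\ll\e^{1-l\gamma}.
\end{equation}

Suppose $l\ne\dim F$. Since $F$ is irreducible, no nonzero decomposable vector of $\wedge^lE_r$ is both $H$-fixed and in $\wedge^lF$. By compactness and \eqref{eq:three}, $\|\mathbf w\|\ll\e^{1-l\gamma}$. This is impossible for small $\e$, as $\mathbf w$ is a nonzero vector of a fixed lattice.

Suppose $l=\dim F$. Since $w_1\notin F$, we have $\mathbf w\notin\wedge^lF$. Definition~\ref{def:dio} and \eqref{eq:three} give $\e^{Ml\gamma}\ll\e^{1-l\gamma}$. This is also impossible for small $\e$, because $(M+1)l\gamma\le\frac12$.

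\smallskip
\noindent\textbf{Case 2:} $\e<2^{-m/n}$. A vector $w$ as in the definition of $\mathcal A_m(\e)$ has $\|w\|\le C_0^m$ and $0<\|w^{(i)}\|<C_0^m\e$. By Definition~\ref{def:dio} with $l=1$, the event is empty unless $\e>\eta C_0^{-(M+1)m}$. In that case $2^{-m/n}\ll\e^{c'}$ for a fixed $c'>0$. Now apply Case~1 to $\mathcal A_m(2^{-m/n})\supset\mathcal A_m(\e)$.
\end{proof}

\section{Uniform moment bounds}\label{s:moment}

We now prove Theorem~\ref{thm:moment}. Both parts follow from one lemma, which says that the shortest subspace in a family is controlled, on average, by a bound for pairs of distinct subspaces.

\begin{lemma}[Last exit]\label{lem:exit}
Let $\mathcal G$ be a set of $\Lambda$-rational subspaces of dimension $r$, where $0<r<N$, and put
$$
Z_m=\max\Bigl\{1,\ \sup_{V\in\mathcal G}\|h_m\w_V\|^{-1}\Bigr\}.
$$
Let $Y_m\ge1$ be functions of $h_m$ such that
$$
\|h_m\w_V\|\,\|h_m\w_{V'}\|\ge Y_m^{-2}\qquad\text{for all distinct }V,V'\in\mathcal G.
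$$
Suppose either that $\theta=0$ and $0<s<1$, or that $\mathcal G$ has no isotropic member and $\theta,s$ are as in Proposition~\ref{prop:local}(2). Then
$$
\E Z_m^s\ll\max_{j\le m}\E\bigl[Y_j^s\delta_j^{-\theta}\bigr].
$$
\end{lemma}

\begin{proof}
Enumerate $\mathcal G$. When $Z_j>1$, let $V_j$ be the first member attaining the supremum, and put $w_j=\w_{V_j}$. Suppose $Z_m>1$. Let $j$ be the least index such that $V_j,\dots,V_m$ are all defined and equal. We claim that $Z_j\le CY_j$, where $C=\max\{C_0,\alpha(\Lambda)\}$.

This is clear if $j=0$ or $Z_{j-1}=1$. Otherwise $V_{j-1}\ne V_j$, and
$$
\|h_jw_{j-1}\|\le C_0\|h_{j-1}w_{j-1}\|\le C_0\|h_{j-1}w_j\|\le C_0^2\|h_jw_j\|.
$$
Hence $Y_j^{-2}\le C_0^2Z_j^{-2}$, which proves the claim. It follows that
$$
Z_m^s\le1+\sum_{j=0}^m\mathbf 1_{\{1<Z_j\le CY_j\}}\|h_mw_j\|^{-s}.
$$

In the $j$th term, condition on $g_1,\dots,g_j$. These determine the indicator and the vector $h_jw_j$, while $h_mh_j^{-1}$ is an independent copy of $h_{m-j}$. Where the indicator is nonzero, $\|h_jw_j\|^{-1}\le CY_j$. In the second case of the lemma we also have $\rho(h_jw_j)\ge\delta_j$ there. Proposition~\ref{prop:local} now gives
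$$
\E Z_m^s\ll1+\sum_{j=0}^me^{-c(m-j)}\,\E\bigl[Y_j^s\delta_j^{-\theta}\bigr].
$$
Since $Y_j^s\delta_j^{-\theta}\ge1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
Cover $B$ by finitely many cubes $\xi_0+Q$, replace $\Lambda$ by $u_{\xi_0}\Lambda$, and replace $t$ by its integer part. By \eqref{eq:walk}, it suffices to bound the corresponding moments at $h_m\Lambda$.

(1) Let $0<r<N$, and let $\mathcal G$ consist of all rational subspaces of dimension $r$. By \eqref{eq:submod}, we may take
$$
Y_j=\max_{1\le l\le\min\{r,N-r\}}\bigl(\alpha_{r-l}(h_j\Lambda)\,\alpha_{r+l}(h_j\Lambda)\bigr)^{1/2}.
$$
Fix $m$, and put $A_r=\max_{j\le m}\E\,\alpha_r(h_j\Lambda)^s$. These numbers are finite, and $A_0=A_N=1$. Lemma~\ref{lem:exit} and the Cauchy--Schwarz inequality give
$$
A_r\le C\max_l(A_{r-l}A_{r+l})^{1/2}\qquad(0<r<N),
$$
with $C\ge1$ independent of $m$. Choose $r\in\{0,\dots,N\}$ to maximize $(2C)^{-r(N-r)}A_r$. If $0<r<N$, then $(A_{r-l}A_{r+l})^{1/2}\le(2C)^{-l^2}A_r$ for every $l$, and so $A_r\le A_r/2$. This is absurd. The maximum is therefore $1$, and $A_r\le(2C)^{r(N-r)}$ for all $r$.

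(2) We show by downward induction on $r$ that the sequence $\widehat\alpha_r(h_m\Lambda)$ is bounded in $L^q$ for some $q>1$. This is trivial for $r=N$. Let $0<r<N$, and let $\mathcal G$ consist of the admissible subspaces of dimension $r$. The sum of two distinct members is admissible and has larger dimension. By \eqref{eq:submod}, we may take
$$
Y_j=\Bigl(\alpha(h_j\Lambda)\,\max_{l>r}\widehat\alpha_l(h_j\Lambda)\Bigr)^{1/2}.
$$
The second factor is bounded in some $L^q$ with $q>1$, by induction. The first has bounded moments of every order $s_0<1$, by (1). Hence $Y_j$ is bounded in $L^p$, where $2/p=1/s_0+1/q$. Taking $s_0$ close to $1$ makes $p>1$.

Fix $1<p_1<p$. Let $\kappa$ be as in Proposition~\ref{prop:avoid}, and put $\theta=\kappa(1-p_1/p)$. Then
$$
\E\bigl[Y_j^{p_1}\delta_j^{-\theta}\bigr]\le(\E Y_j^p)^{p_1/p}\,(\E\,\delta_j^{-\kappa})^{1-p_1/p}\ll1.
$$
Choose $s\in(1,p_1]$ for which Proposition~\ref{prop:local}(2) holds with this $\theta$. By Lemma~\ref{lem:exit}, $\widehat\alpha_r(h_m\Lambda)$ is bounded in $L^s$. This completes the induction.
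\end{proof}

\section{Modified Siegel transforms and counting}\label{s:count}

Here we deduce Theorem~\ref{thm:main} from the moment bound. Since $n+d=N$, a homothety reduces it to the case $\Lambda\in X$. For $\Delta\in X$, let $\Delta_\nis$ be the set of nonzero points of $\Delta$ that lie in no $\Delta$-rational isotropic subspace. It contains all nonsingular points of $\Delta$, and $(h\Delta)_\nis=h\Delta_\nis$ for $h\in H$.

\subsection{Equidistribution}

\begin{lemma}[Lipschitz principle]\label{lem:lip}
\leavevmode
\begin{enumerate}
\item Let $\Gamma$ be a lattice in $\R^k$, and let $K$ be a symmetric convex body such that $\Gamma\cap K$ spans $\R^k$. Then $\#(\Gamma\cap K)\le(k+1)^k\vol(K)/\covol(\Gamma)$.
\item Let $R,L\ge1$. Let $\mathscr B$ be the box of matrices with $|v_{nn}|\le RL$ and all other entries at most $R$ in absolute value. Then, uniformly in $\Delta\in X$,
$$
\#(\Delta\cap\mathscr B)\ll_RL\,\alpha(\Delta),\qquad\#(\Delta_\nis\cap\mathscr B)\ll_RL\,\widehat\alpha(\Delta).
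$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The parallelepiped on $k$ independent points of $\Gamma\cap K$ lies in $kK$ and contains a fundamental domain for $\Gamma$. The translates of this domain by $\Gamma\cap K$ are disjoint and lie in $(k+1)K$.

(2) Apply (1) in the span $V$ of $\Delta\cap\mathscr B$. We have $\vol_V(\mathscr B\cap V)\ll_RL$, because $\mathscr B$ is covered by $O_R(L)$ unit balls. If $\Delta_\nis$ meets $\mathscr B$, then $V$ is admissible.
\end{proof}

Let $m_X$ be the invariant probability measure on $X$.

\begin{lemma}\label{lem:equi}
Suppose that $\Lambda\in X$ is not determinant-rational. Then, for every bounded continuous $\Psi$ on $X$ and every $\chi\in C_c(\R^{2n-2})$,
$$
\lim_{m\to\infty}\int\Psi(a_mu_{-\omega}\Lambda)\chi(\omega)\,d\omega=\int\Psi\,dm_X\int\chi.
$$
\end{lemma}

\begin{proof}
The group $\{u_\omega\}$ is the expanding horospherical subgroup of $a_1$ in $H$, and it lies in no proper closed normal subgroup of $H$. For such a group, Shah's theorem \cite[Theorems~1.1 and~1.4]{Shah} asserts the stated limit provided that $H\Lambda$ is dense in $X$.

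By Ratner's theorem \cite{Ratner}, $\overline{H\Lambda}$ is a finite-volume orbit of a closed connected subgroup of $\SL_N(\R)$ containing the image of $H$. The $H$-module $\mathfrak{sl}_N/\operatorname{Lie}(H)\simeq\mathfrak{sl}_n\otimes\mathfrak{sl}_n$ is irreducible. So if $H\Lambda$ is not dense, the stabilizer $\Gamma$ of $\Lambda$ in $H$ is a lattice in $H$. By Borel's theorem \cite{Zimmer}, $\Gamma$ is then Zariski dense in $H$. Hence every $\Gamma$-invariant form of degree $n$ is constant on $\SL_n(\R)$, and so is a multiple of $\det$. In a basis of $\Lambda$, invariance under $\Gamma$ is a system of rational linear equations. Thus a nonzero multiple of $\det$ has integer coefficients in that basis, contrary to the hypothesis.
\end{proof}

For $f\in C_c(\M_n(\R)\smallsetminus\{0\})$, put $\widehat f(\Delta)=\sum_{v\in\Delta}f(v)$ and $\widehat f_\nis(\Delta)=\sum_{v\in\Delta_\nis}f(v)$. The function $\widehat f$ is continuous, and Siegel's formula \cite{Siegel} says that $\int\widehat f\,dm_X=\int f$.

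\begin{proposition}\label{prop:siegel}
Let $\Lambda\in X$ be Diophantine and not determinant-rational. For nonnegative $f$ and $\chi$ as above,
$$
\lim_{m\to\infty}\int\widehat f_\nis(a_mu_{-\omega}\Lambda)\chi(\omega)\,d\omega=\int f\int\chi.
$$
\end{proposition}

\begin{proof}
Let $q>1$ be given by Theorem~\ref{thm:moment} for a ball containing $-\operatorname{supp}\chi$. Let $0\le f'\le f$ be continuous and supported in $\{\det\ne0\}$. For every $R>0$,
$$
\min\{\widehat{f'},R\}\le\widehat f_\nis\le\min\{\widehat f,R\}+R^{1-q}\widehat f_\nis^{\,q}.
$$
By Lemma~\ref{lem:lip} and Theorem~\ref{thm:moment}, the last term contributes $O(R^{1-q})$ to the integral. Apply Lemma~\ref{lem:equi} to the two truncations. Then let $R\to\infty$, use Siegel's formula, and let $\int f'\to\int f$.
\end{proof}

\subsection{Block triangular coordinates}
Let $\mathcal O$ be the open set of matrices whose upper left $(n-1)\times(n-1)$ block $A$ is invertible. Each $v\in\mathcal O$ is uniquely of the form
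\begin{equation}\label{eq:block}
v=u_\xi\cdot\diag(A,z)=\begin{pmatrix}A&A\xi_2\\ \xi_1^\tp A&\xi_1^\tp A\xi_2+z\end{pmatrix}.
\end{equation}
We write $v=[A,\xi,\zeta]$, where $\zeta=z\det A=\det v$. Lebesgue measure is $|\det A|\,dA\,d\xi\,d\zeta$. From now on $T$ and $t$ are related by $2^t=T^{n/2}$. Then
\begin{equation}\label{eq:action}
a_tu_\omega[A,\xi,\zeta]=[A/T,\,2^t(\xi+\omega),\,\zeta].
\end{equation}
The map $\pi_T[A,\xi,\zeta]=[A/T,\xi,\zeta]$ multiplies volumes by $T^{-d}$. Let $\mu_T$ be $T^{-d}$ times the counting measure on $\pi_T(\Lambda_\nis\cap\mathcal O)$.

\begin{proposition}\label{prop:vague}
For $\Lambda$ as in Proposition~\ref{prop:siegel}, we have $\mu_T\to\vol$ vaguely on $\mathcal O$ as $T\to\infty$.
\end{proposition}

\begin{proof}
We have $\mu_{\lambda T}=\lambda^{-d}(\pi_\lambda)_*\mu_T$. This operation fixes $\vol$ and is continuous in $\lambda$. So it suffices to let $t\to\infty$ through the integers.

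Take nonnegative, continuous, compactly supported functions $f_0(A,\zeta)$ on $\GL_{n-1}(\R)\times\R$ and $\beta,\chi$ on $\R^{2n-2}$, with $\int\beta=1$. Put $f[A,\xi,\zeta]=f_0(A,\zeta)\beta(\xi)$, extended by zero outside $\mathcal O$. Since $2^{(2n-2)t}=T^d$, formula \eqref{eq:action} gives
$$
\int\widehat f_\nis(a_tu_{-\omega}\Lambda)\chi(\omega)\,d\omega=\int f_0\chi_T\,d\mu_T,
\qquad\chi_T(\xi):=\int\beta(y)\chi(\xi-2^{-t}y)\,dy.
$$
By Proposition~\ref{prop:siegel}, the left side tends to $\int f_0\chi\,d\vol$. The functions $\chi_T$ have a common compact support and tend uniformly to $\chi$. Taking $f_0$ and $\chi$ equal to $1$ on large compact sets, we see that the $\mu_T$ are uniformly bounded on compact sets. We may therefore replace $\chi_T$ by $\chi$. Linear combinations of the products $f_0\chi$ approximate every function in $C_c(\mathcal O)$ uniformly, with supports in a fixed compact set. This proves the proposition.
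\end{proof}

\subsection{Unbalanced matrices}
Let $\sigma(A)$ be the least singular value of $A$. Suppose that $v\in\mathcal O$, and that $\det A$ is an $(n-1)$-minor of $v$ of largest absolute value. By Cramer's rule, $\|\xi\|_\infty\le1$ in \eqref{eq:block}. Hence the $(n-1)$-minors of $\diag(A,z)=u_{-\xi}v$ are $O(|\det A|)$. In particular $|z|\,\|\operatorname{adj}A\|\ll|\det A|$. So, for a constant $C_1=C_1(n)$,
\begin{equation}\label{eq:reduced}
v=u_\xi\cdot\diag(A,z),\qquad\|\xi\|_\infty\le1,\qquad|z|\le C_1\sigma(A).
\end{equation}
Call any matrix of the form \eqref{eq:reduced} \emph{reduced}, even if $A$ is singular. Let $\mathcal P<H$ be the finite group of pairs of signed permutation matrices of determinant $1$. Every invertible matrix has a reduced $\mathcal P$-translate. The reduced matrices form a closed set, so the same is true of every matrix.

\begin{proposition}[Tail estimate]\label{prop:tail}
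Fix $R>0$ and $\Lambda\in X$. For $T\ge1$ and $T^{-n/2}\le\e\le1$, let $\mathcal E$ be the set of reduced matrices with
$$
\|A\|_{\rm op}\le T,\qquad\sigma(A)\le\e T,\qquad|\det v|\le R.
$$
Then $\#(\Lambda\cap\mathcal E)\ll_R\e T^{d+1/2}$. If $\Lambda$ is Diophantine, then $\#(\Lambda_\nis\cap\mathcal E)\ll_R\e T^d$.
\end{proposition}

\begin{proof}
For $v\in\mathcal E$, write $A/T=k_1\diag(s_1,\dots,s_{n-1})k_2^\tp$ with $k_1,k_2$ orthogonal and $0\le s_i\le1$. Put
$$
\ell_i=\min\{T^{n/2},1/s_i\}\ge1,\qquad D=D(v)=\prod_i\ell_i\ge1/\e.
$$
Let $y=(y_1,y_2)$ with $y_j\in k_j\prod_i[-\ell_i,\ell_i]$, and put $\omega=2^{-t}y-\xi$. These points $\omega$ lie in a fixed ball $B$ and fill a set of measure at least $D^2T^{-d}$. For each of them,
$$
a_tu_\omega v=u_y\cdot\diag(A/T,\,T^{n-1}z).
$$
By \eqref{eq:block}, all entries of this matrix except the last are $O(1)$. The last is at most $\sum_is_i\ell_i^2+T^{n-1}|z|$ in absolute value, and $s_i\ell_i^2\le\ell_i\le D$. If all $s_i\ge T^{-n/2}$, then $T^{n-1}|z|=|\det v|\,D\le RD$. Otherwise \eqref{eq:reduced} gives
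$$
T^{n-1}|z|\le C_1T^n\min_is_i\le C_1T^{n/2}\le C_1D.
$$
So the last entry is $O_R(D)$ in both cases.

Integrating the bound of Lemma~\ref{lem:lip}(2) over $B$, we obtain for $L\ge1$
$$
L^2T^{-d}\,\#\{v\in\Lambda_\nis\cap\mathcal E:L\le D(v)<2L\}\ll_RL\int_B\widehat\alpha(a_tu_\omega\Lambda)\,d\omega.
$$
If $\Lambda$ is Diophantine, the integral is bounded by Theorem~\ref{thm:moment}(2). Summing over $L=2^j/\e$, $j\ge0$, gives the second assertion.

The same argument applies with $\Lambda$ and $\alpha$ in place of $\Lambda_\nis$ and $\widehat\alpha$. On $B$, the height $\alpha(a_tu_\omega\Lambda)$ is $O(T^C)$ for some $C=C(n)$. So Theorem~\ref{thm:moment}(1), with $s$ close to $1$, bounds its integral by $O(T^{1/2})$. This gives the first assertion.
\end{proof}

The following consequence can also be read off from \cite[Section~12.6]{KO}.

\begin{corollary}\label{cor:lowrank}
Any lattice in $\M_n(\R)$ has $o(T^d)$ points of rank at most $n-2$ and norm less than $T$.
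\end{corollary}

\begin{proof}
We may assume that $\Lambda\in X$. Such a point has a reduced $\mathcal P$-translate, and this translate has $\sigma(A)=0$. Apply Proposition~\ref{prop:tail} to the lattices $p\Lambda$, $p\in\mathcal P$, with $T$ enlarged by a constant factor and $\e=T^{-n/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Divide the matrices of rank at least $n-1$ into $n^2$ classes according to the position of a largest $(n-1)$-minor, breaking ties by a fixed order. We first count the part $\Omega_T'$ of $\Omega_T$ that lies in the class of the upper left minor. Put $\Theta_T=\pi_T(\Omega_T')$ and
$$
\Theta=\{[A,\xi,\zeta]\in\mathcal O:\|[A,\xi,0]\|<1,\ \|\xi\|_\infty<1,\ a<\zeta<b\}.
$$
Then $\vol(\Theta)=c(b-a)$, where $0<c<\infty$ depends only on the norm.

We have $T^{-1}[TA,\xi,\zeta]=[A,\xi,T^{-n}\zeta]$, which tends to $[A,\xi,0]$ locally uniformly on $\mathcal O$. Up to sign, the $(n-1)$-minors of $[A,\xi,0]$ are the products of $\det A$, a coordinate of $(\xi_1,1)$, and a coordinate of $(\xi_2,1)$. Hence $\mathbf 1_{\Theta_T}\to\mathbf 1_\Theta$ locally uniformly outside the closed null set on which
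$$
\|[A,\xi,0]\|=1,\quad\text{or}\quad\|\xi\|_\infty=1,\quad\text{or}\quad\zeta\in\{a,b\}.
$$

The coordinates $(A,\xi,\zeta)$ are uniformly bounded on $\Theta$ and on the $\Theta_T$. So the parts of these sets with $\sigma(A)\ge\e$ lie in a fixed compact subset of $\mathcal O$. The remaining parts have volume $O(\e)$. By Proposition~\ref{prop:tail}, the remaining part of $\Theta_T$ also has $\mu_T$-measure $O(\e)$ for large $T$. Letting $T\to\infty$ and then $\e\to0$, we conclude from Proposition~\ref{prop:vague} that
$$
T^{-d}\#(\Lambda_\nis\cap\Omega_T')=\mu_T(\Theta_T)\qquad\text{and}\qquad T^{-d}\vol(\Omega_T')=\vol(\Theta_T)
$$
both tend to $\vol(\Theta)$.

Each of the other classes is carried to this one by some $p\in\mathcal P$. This changes the norm and the rule for ties, both of which were arbitrary, and $p\Lambda$ satisfies the same hypotheses as $\Lambda$. Summing over the classes and using Corollary~\ref{cor:lowrank}, we obtain
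\begin{equation}\label{eq:ni}
\#(\Lambda_\nis\cap\Omega_T)\sim\vol(\Omega_T)\sim C_{\|\cdot\|}(b-a)T^d.
\end{equation}
Applying \eqref{eq:ni} to arbitrarily short intervals around $0$ gives
\begin{equation}\label{eq:nising}
\#\{v\in\Lambda_\nis:\|v\|<T,\ \det v=0\}=o(T^d).
\end{equation}
All nonsingular points of $\Lambda$ lie in $\Lambda_\nis$, so \eqref{eq:ni} and \eqref{eq:nising} prove the theorem.\qed

\section{Counting singular matrices}\label{s:sing}

In view of \eqref{eq:nising} and Corollary~\ref{cor:lowrank}, it remains to count the points of rank $n-1$ in the members of $\mathcal I$. This needs only a summable majorant. Compare \cite{Katz} and \cite[Sections~9.3 and~10.1]{KO}.

\begin{lemma}\label{lem:major}
Suppose that $\Lambda$ is not determinant-rational. There are numbers $m_V$ with $\sum_{V\in\mathcal I}m_V<\infty$ such that, for all $V\in\mathcal I$ and $T\ge1$,
$$
\#\{v\in\Lambda\cap V:\|v\|<T,\ \operatorname{rank}v=n-1\}\le m_VT^d.
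$$
\end{lemma}

\begin{proof}
By transposition, it suffices to treat the column-isotropic members of $\mathcal I$. Each has the form $V_x=\{v:x^\tp v=0\}$ with $0\ne x\in\R^n$. Since $V_x$ is rational, $x^\tp\Lambda$ is a lattice in $\R^n$. Choose a maximal linearly independent family $x_1,\dots,x_l$ of such vectors, and put $\Gamma_i=x_i^\tp\Lambda$. Call $i$ and $j$ equivalent if $\Gamma_i$ is commensurable with a multiple of $\Gamma_j$. After rescaling the $x_i$, we may assume that the lattices in each class are commensurable.

The map $v\mapsto(x_i^\tp v)_i$ is onto $(\R^n)^l$, so it sends $\Lambda$ to a subgroup of finite index in $\prod_i\Gamma_i$. Let $V_x\in\mathcal I$, and write $x=\sum c_ix_i$. Then $\sum c_i\Gamma_i$ contains $x^\tp\Lambda$ with finite index, and so is a lattice. Hence the nonzero groups $c_i\Gamma_i$ are commensurable. It follows that $c=(c_i)$ is supported on one class $I$, and that the ratios of its nonzero entries are rational. We may take $c$ to be a primitive vector of $\Z^I$.

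Let $k=\#I$, and fix a basis of the lattice $\sum_{i\in I}\Gamma_i$. For $v\in\Lambda$, the coordinates of the vectors $x_i^\tp v$, $i\in I$, form the rows of an integral $k\times n$ matrix $\bar v$. If $k=n$, then $\det v$ is a fixed multiple of $\det\bar v$, and $\Lambda$ is determinant-rational. So $k<n$.

If $v\in\Lambda\cap V_x$ has rank $n-1$, then the left kernel of $\bar v$ is $\R c$. Thus the columns of $\bar v$ span $c^\perp$. They lie in the lattice $c^\perp\cap\Z^I$, which has covolume $\|c\|$. When $\|v\|<T$ they have norm $O(T)$, so Lemma~\ref{lem:lip}(1) leaves $O((T^{k-1}/\|c\|)^n)$ choices for $\bar v$. The fibers of $v\mapsto\bar v$ are cosets of a fixed subgroup of $\Lambda$ of rank $n(n-k)$. Each has $O(T^{n(n-k)})$ points of norm less than $T$. We may therefore take $m_{V_x}\ll\|c\|^{-n}$. This is summable over $\Z^I\smallsetminus\{0\}$ because $k<n$, and there are at most $n$ classes $I$.
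\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
An isotropic subspace that contains a matrix of rank $n-1$ has dimension $d$. By \eqref{eq:nising} and Corollary~\ref{cor:lowrank}, all but $o(T^d)$ of the singular points of norm less than $T$ therefore have rank $n-1$ and lie in a member of $\mathcal I$.

Enumerate $\mathcal I$, and assign each such point to the first member that contains it. A fixed $V\in\mathcal I$ meets the earlier members in finitely many proper subspaces. By Corollary~\ref{cor:lowrank} and lattice-point counting in $V$, the number of points assigned to $V$ is asymptotic to
$$
\frac{\vol_V\{v\in V:\|v\|<1\}}{\covol_V(\Lambda\cap V)}\,T^d.
$$
Lemma~\ref{lem:major} and dominated convergence give the formula for the limit, and show that it is finite.

If the limit is positive, there is some $V\in\mathcal I$, and the determinant vanishes on the rank-$d$ subgroup $\Lambda\cap V$. Conversely, a rank-$d$ subgroup on which the determinant vanishes supplies $\gg T^d$ singular points.
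\end{proof}

\end{document}
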